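# Nonlinear eikonal theory of spiral waves in the continuum three-state active Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rotational angular velocity and pitch of spiral waves in the continuum mean-field theory of the three-state active Potts model at strong coupling. The existing prediction combines numerically computed fronts with the linear eikonal equation and an assumed core radius. We show that the linear eikonal equation fails at low temperature, however thin the domain wall is compared with the spiral. At zero temperature we obtain the traveling front exactly, with a velocity proportional to the square root of the bias at small bias. At finite temperature we derive a velocity–curvature relation containing both linear and quadratic friction. In the low-temperature limit the spiral is then given by an Airy function, and Keener's constant $0.330958$ is replaced by $1/(4\alpha^{3/2})\simeq0.243115$, where $-\alpha$ is the first zero of $\mathrm{Ai}'$. We also obtain the first correction in closed form, determine the crossover between the two constants, and show that the spiral has no unstable mode when its central junction is free to move.

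## I. Introduction

Rotating spiral waves occur in excitable media, on growing crystals, and in populations with cyclic dominance [1–3]. The active Potts model, in which a bias $h$ drives each site through the cycle $0\to1\to2\to0$, is a minimal lattice model that produces them [4]. At strong coupling its spirals consist of three domain walls attached to a triple junction, as in three-species competition systems [5].

The frequency of such a spiral is usually calculated from a linear relation between the normal velocity of a wall and its curvature. This approach goes back to Burton, Cabrera, and Frank [2] and was developed for excitable media by Keener and Tyson [6,7]. Later work gave analytical approximations [8], large-core expansions [9,10], and existence and stability proofs for anchored spirals [10,11]. Nonlinear velocity–curvature relations have also been studied in excitable media [12].

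Recently, Tateyama, Yin, Ito, Kitahata, and Noguchi [13] derived continuum mean-field equations (CMFEs) for the active Potts model. They predicted the spiral frequency from

$$
V_{\rm n}=V_{\rm flat}-D_{\rm eff}\kappa,\qquad \Omega=\tilde\Omega^*(\tilde r_0)\,\frac{V_{\rm flat}^2}{D_{\rm eff}},\qquad \tilde\Omega^*(0)\simeq0.330958 . \tag{1}
$$

Here $V_{\rm flat}$ and $D_{\rm eff}$ come from a numerical boundary value problem and its adjoint. The scaled core radius $\tilde r_0=WV_{\rm flat}/D_{\rm eff}$ is set by the interface width $W$, by assumption. Equation (1) agrees with their simulations for couplings $4\le\beta zJ\le10$, but analytical expressions for the front and the spiral have been lacking.

In this paper, we obtain such expressions at strong coupling and find that Eq. (1) is not the correct limit there. The Glauber rates saturate, which gives the wall a friction quadratic in its velocity. At zero temperature and small bias, Eq. (1) overestimates the frequency by 36%, although the finite-core correction vanishes.

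The zero-temperature front is an exact solution of the three-state equations. The finite-temperature velocity–curvature relation is proved for the two-state wall equation, and selection and linear stability are proved for the resulting motion of curves. The passage from the two-dimensional CMFEs to these reduced problems is a formal asymptotic analysis, whose errors we estimate. We report no simulations.

Section II introduces the model and transforms the wall equation. Section III treats flat and curved fronts, and Sec. IV solves the spiral problem. Section V discusses the range of validity, and Sec. VI concludes. Longer derivations are given in the Appendices.

## II. Active Potts Model and Continuum Formulation

### A. Continuum Mean-Field Equations

The model has coupling $J$, coordination number $z$, inverse temperature $\beta$, lattice constant $\sigma$, and transition time $\tau$. Unless $\sigma$ or $\tau$ appears explicitly, we measure lengths in units of $\sigma/2$ and times in units of $\tau$. The two remaining parameters are

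$$
\eta=\frac{h}{zJ},\qquad T=\frac{2}{\beta zJ}.
$$

The CMFEs of Ref. [13] for the densities $\rho_s$, with $\sum_s\rho_s=1$ and indices modulo 3, take the form

$$
\partial_t\rho_s=j_{s-1}-j_s,\qquad
j_s=\frac{1+\tanh(a_s/T)}{2}\rho_s-\frac{1-\tanh(a_s/T)}{2}\rho_{s+1}, \tag{2}
$$

$$
a_s=\varphi_{s+1}-\varphi_s+\eta,\qquad \varphi_s=\rho_s+\nabla^2\rho_s . \tag{3}
$$

At $T=0$ we interpret $\tanh(a/T)$ as $\operatorname{sgn}a$, with any value in $[-1,1]$ allowed at $a=0$. Strong coupling means that $\eta$ and $T$ are both small, with no restriction on their ratio. It includes the limit $\beta zJ\to\infty$ at any fixed value of the bias parameter $\zeta=\tanh(\beta h/2)$ used in Ref. [13].

### B. Equation for a Single Domain Wall

Consider a wall at which state 1 invades state 0. If state 2 is absent, $m=\rho_1-\rho_0$ obeys

$$
\partial_tm+m=u,\qquad u=\tanh(\psi/T),\qquad \psi=m+\nabla^2m+\eta . \tag{4}
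$$

The fields that control the production of state 2 are then

$$
a_1=-\tfrac12(1+\psi-3\eta),\qquad a_2=\tfrac12(1-\psi+3\eta). \tag{5}
$$

We use them below to check that state 2 can be neglected.

Applying $1+\partial_t$ to the definition of $\psi$ gives

$$
\partial_t\psi+\psi=u+\nabla^2u+\eta . \tag{6}
$$

The Laplacian now stands outside the hyperbolic tangent. The same change of variables relates the two standard forms of neural rate equations [14].

## III. Interfacial Dynamics at Strong Coupling

### A. Exact Traveling Front at Zero Temperature

Let $x$ be the normal coordinate pointing into the invading domain, so that $\partial_t=v\,\partial_x$ for a front of velocity $v>0$. At $T=0$, Eq. (6) separates into three regions:

- Ahead of the wall, $u=-1$ and $\psi=-1+\eta$.
- Inside the wall, $|u|<1$ and $\psi=0$.
- Behind the wall, $u=1$ and $\psi\ge0$ relaxes to $1+\eta$.

Integration across an edge of the wall gives the jump condition $v[\psi]=[\partial_xu]$. At the trailing edge $[\psi]\ge0$ and $[\partial_xu]\le0$, so both jumps vanish. Hence

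$$
\begin{aligned}
&\nabla^2u+u+\eta=0 &&\text{inside the wall},\\
&u=-1,\quad \partial_xu=(1-\eta)v &&\text{at the leading edge},\\
&u=1,\quad \partial_xu=0 &&\text{at the trailing edge}.
\end{aligned} \tag{7}
$$

This is a free boundary problem of Hele-Shaw type, similar to those found in stiff limits of nonlinear diffusion [15].

For a flat wall, $u'^2+(u+\eta)^2$ is constant, so $(1-\eta)^2(1+v^2)=(1+\eta)^2$. The velocity and profile are therefore

$$
\frac{V_{\rm flat}\tau}{\sigma}=\frac v2=\frac{\sqrt\eta}{1-\eta}, \tag{8}
$$

$$
m(x)=\begin{cases}
-1, & x\le0,\\
-\eta-(1-\eta)\cos x, & 0\le x\le x_1,\\
1-\dfrac{4\eta}{1+\eta}\,e^{-(x-x_1)/v}, & x\ge x_1,
\end{cases} \tag{9}
$$

where $x_1=\pi-2\arctan\sqrt\eta$. Substitution gives $u=-\eta+(1+\eta)\cos(x-x_1)$ inside the wall and $\psi=(1+\eta)[1-e^{-(x-x_1)/v}]$ behind it, which verifies Eq. (4).

It remains to check the third state. Since $\psi\le1+\eta$, Eq. (5) gives $a_2>0$, and the transition $0\to2$ is blocked. Wherever $\rho_1>0$ we have $\psi\ge0$, so $1\to2$ is also blocked if $\eta\le1/3$. Thus **Eqs. (8) and (9), with $\rho_2=0$, solve the full three-state CMFEs exactly for $0<\eta\le1/3$.** The same check applies to curved advancing walls. For $\eta>1/3$ we have $a_1>0$ inside the wall, and state 2 is necessarily produced.

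The square root in Eq. (8) comes from the saturation of the rates. The old state cannot decay faster than $e^{-t}$, so it leaves a tail of height $O(v^2)$ in a field of order one. The resulting friction is proportional to $v^2$.

### B. Curved Interfaces and the Nonlinear Eikonal Equation

For a wall of curvature $\kappa$, we first use $\nabla^2=\partial_x^2-\kappa\partial_x$, as in Ref. [13]. Multiplying Eq. (7) by $2u'$ and integrating gives

$$
4\eta-(1-\eta)^2v^2=2\kappa\int u'^2\,dx . \tag{10}
$$

Differentiation at $\kappa=0$ yields the exact zero-temperature coefficient

$$
\frac{D_{\rm eff}\tau}{\sigma^2}=\frac18+\frac{(1+\eta)^2\,(\pi-2\arctan\sqrt\eta)}{16\sqrt\eta\,(1-\eta)} . \tag{11}
$$

For small $\eta$ the integral in Eq. (10) tends to $\pi/2$. Appendix A2 carries the expansion one order further, including the variation of curvature across the wall:

$$
\pi\kappa=4\eta-v^2+\tfrac12v^4+O(\eta^{5/2})\qquad(T=0). \tag{12}
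$$

The critical radius $R_{\rm c}\simeq\pi/(4\eta)$ is much larger than the wall width, yet the leading relation is $V_{\rm n}=V_{\rm flat}\sqrt{1-R_{\rm c}\kappa}$. Its linearization gives $D_{\rm eff}/V_{\rm flat}=R_{\rm c}/2$, so the linear theory misses the critical radius by a factor of two.

At $T>0$, Eq. (6) becomes

$$
u''-\Big[\kappa+\frac{vT}{1-u^2}\Big]u'+u+\eta-T\operatorname{artanh}u=0 . \tag{13}
$$

For $\kappa,v\ge0$, a monotone front exists along a single decreasing curve $\kappa=\mathcal K(v)$. In Appendix A1 we prove that

$$
\pi\mathcal K(v)=4\eta\,[1+O(\epsilon)]-2\pi Tv-v^2,\qquad \epsilon=\eta+T\ln(1/T), \tag{14}
$$

uniformly in $v$ and in the ratio $\eta/T$. To this accuracy, the **nonlinear eikonal equation** is

$$
R_{\rm c}\kappa=(1-U)(1+\nu U),\qquad U=V_{\rm n}/V_{\rm flat}, \tag{15}
$$

$$
R_{\rm c}=\frac{\pi\sigma}{8\eta},\qquad \frac{V_{\rm flat}\tau}{\sigma}=\sqrt{\nu\eta},\qquad
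\nu=\Big(\sqrt{1+\Lambda^2}-\Lambda\Big)^2,\qquad \Lambda=\frac{\pi}{\beta\sqrt{hzJ}} . \tag{16}
$$

The parameter $\nu\in(0,1]$ is the fraction of the driving force that quadratic friction absorbs in a flat front. The linear equation is recovered only for $\nu\to0$. In contrast, $\nu\to1$ as $\beta zJ\to\infty$ at any fixed $\zeta>0$.

At $T>0$ a small amount of state 2 is present. By Eq. (5), the rates $1\to2$ and $0\to2$ are at most $e^{-(1+\psi-3\eta)/T}$ and $e^{-(1-\psi+3\eta)/T}$. Both are exponentially small for $|\psi|\le1/2$. Outside this range, $u$ lies within $O(e^{-1/T})$ of $\pm1$. Ahead of the wall, $m$ is then constant up to exponentially small terms. Behind it, Eq. (4) is effectively of first order and carries information only away from the wall. We therefore neglect state 2, which modifies only the tails. This step is a consistency estimate rather than a rigorous bound.

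## IV. Rotating Spiral Waves

### A. Triple Junction and Frequency Selection

For small $\eta$, the spiral varies on the scale $R_{\rm c}\gg1$ and rotates with $\Omega\ll1$. Each arm is then quasisteady and obeys $\kappa=\mathcal K(V_{\rm n})$.

To derive the boundary condition at the center, we introduce the chemical potentials $\mu_s=(T/2)\ln\rho_s-\varphi_s$ of the equilibrium free energy. Equation (2) is equivalent to

$$
\mu_s-\mu_{s+1}+\eta=\frac T2\ln\frac{1+j_s/\rho_{s+1}}{1-j_s/\rho_s}. \tag{17}
$$

In a quasistatic core the three currents coincide. The three right-hand sides then share a sign and sum to $3\eta$, so $|\mu_s-\mu_{s+1}|\le2\eta$. The core is thus in equilibrium up to forces of order $\eta$. We take it to be the symmetric equilibrium junction, at which the walls meet at $120^\circ$ [16].

Let $\ell$ be the arclength along an arm, $\mathbf t$ its tangent, and $\mathbf n$ its forward normal. Define $X=\mathbf r\cdot\mathbf t$ and $N=\mathbf r\cdot\mathbf n$. The wall tension is of order one and acts with lever arm $N$, whereas the forces within the core exert a torque of order $\eta$. Torque balance therefore requires the extrapolated arm to satisfy $N(0)=O(\eta)$, or $N(0)/R_{\rm c}=O(\eta^2)$. To the order retained below, the arms start at the center and no core radius enters.

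Rigid rotation gives $V_{\rm n}=\Omega X$, and the Frenet equations give

$$
X'=1-\kappa N,\qquad N'=\kappa X,\qquad \kappa=\mathcal K(\Omega X),\qquad X(0)=N(0)=0 . \tag{18}
$$

With $q=r^2/2$ we have $q'=X$, and hence

$$
\frac{dN}{dq}=\mathcal K\Big(\Omega\sqrt{2q-N^2}\Big),\qquad N(0)=0 . \tag{19}
$$

By a spiral we mean a solution extending to $r=\infty$ with $0<\Omega X<V_{\rm flat}$ for $r>0$. Its pitch parameter, defined by $r\simeq b\theta$ at large $r$, is $b=V_{\rm flat}/\Omega$.

Appendix B1 proves two facts for any smooth, strictly decreasing $\mathcal K$ with $\mathcal K(V_{\rm flat})=0$. First, there is exactly one spiral. Second, its frequency increases strictly when $\mathcal K$ is increased. It follows that the error in Eq. (14) changes $\Omega$ only by a relative amount $O(\epsilon)$.

### B. Closed-Form Spiral at Low Temperature

For $\nu=1$, the square root in Eq. (19) disappears. Measuring lengths in units of $R_{\rm c}$ and setting $\omega=\Omega R_{\rm c}/V_{\rm flat}$, we obtain the Riccati equation

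$$
\frac{dN}{dq}=1-\omega^2(2q-N^2). \tag{20}
$$

The substitution $N=-Y_q/(\omega^2Y)$ gives $Y_{yy}=yY$, where

$$
y=(2\omega^4)^{1/3}q-(2\omega)^{-2/3}.
$$

Because $N>0$ for all $q>0$, the function $Y$ is positive and decreasing, and must be proportional to $\mathrm{Ai}(y)$. The condition $N(0)=0$ then places the center at the largest zero $-\alpha=-1.018793\ldots$ of $\mathrm{Ai}'$. Thus

$$
\omega=\frac{1}{2\alpha^{3/2}}\simeq0.486229 . \tag{21}
$$

The angle $\chi$ between the arm and the radial direction satisfies $N=r\sin\chi$, so the whole shape is

$$
\sin\chi(r)=-\frac{2\alpha R_{\rm c}}{r}\,\frac{\mathrm{Ai}'(y)}{\mathrm{Ai}(y)},\qquad y=\frac{r^2}{4\alpha^2R_{\rm c}^2}-\alpha . \tag{22}
$$

Airy functions are known to describe a boundary layer of the linear eikonal equation at large core radius [9,10], and $\alpha$ itself appears in that expansion [10]. Here they describe the entire arm at zero core radius.

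The $v^4$ term in Eq. (12) can also be treated in closed form (Appendix B2). At $T=0$ we obtain our main result:

$$
\begin{aligned}
\Omega\tau&=\frac{4\,\eta^{3/2}}{\pi\alpha^{3/2}}\Big[1+\Big(\frac{3}{2\alpha^3}-1\Big)\eta+O(\eta^{3/2})\Big]\simeq1.2382\,\eta^{3/2}(1+0.4185\,\eta),\\[4pt]
\frac b\sigma&=\frac{\pi\alpha^{3/2}}{4\eta}\Big[1+\Big(2-\frac{3}{2\alpha^3}\Big)\eta+O(\eta^{3/2})\Big]\simeq\frac{0.8076}{\eta}(1+0.5815\,\eta).
\end{aligned} \tag{23}
$$

Combining this with Eqs. (8) and (11) gives

$$
\lim_{\eta\to0}\frac{\Omega D_{\rm eff}}{V_{\rm flat}^2}=\frac{1}{4\alpha^{3/2}}\simeq0.243115 . \tag{24}
$$

For the profile (9), the maximum-gradient width used in Ref. [13] is $W=\sigma/(1-\eta)$. Hence $\tilde r_0\simeq16\eta/\pi\to0$, and Eq. (1) tends to $0.330958$ instead. Its frequency is too high by the factor $1.361$, and its pitch is too short by the same factor.

### C. Crossover to the Linear Eikonal Theory

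Let $\omega(\nu)$ denote the value of $\Omega R_{\rm c}/V_{\rm flat}$ selected by Eq. (15). Throughout the strong-coupling regime,

$$
\Omega\tau=\frac8\pi\,\omega(\nu)\sqrt\nu\,\eta^{3/2}\,[1+O(\epsilon)],\qquad
\frac b\sigma=\frac{\pi}{8\,\omega(\nu)\,\eta}\,[1+O(\epsilon)] . \tag{25}
$$

The right-hand side of Eq. (15) increases with $\nu$. By the comparison result, $\omega(\nu)$ increases strictly from $\omega(0)\simeq0.330958$ [6,7] to $\omega(1)\simeq0.486229$.

The slope of Eq. (15) at $\kappa=0$ is $-D_{\rm eff}$, with $D_{\rm eff}=R_{\rm c}V_{\rm flat}/(1+\nu)$. In units of $D_{\rm eff}/V_{\rm flat}$, the curvature is $(1-U)(1+\nu U)/(1+\nu)$, which decreases with $\nu$. Therefore

$$
\frac{\Omega D_{\rm eff}}{V_{\rm flat}^2}=\frac{\omega(\nu)}{1+\nu} \tag{26}
$$

decreases strictly from $0.330958$ to $0.243115$. Keener's constant is one end of a one-parameter family and overestimates the frequency for every $\nu>0$.

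### D. Linear Stability of the Spiral

The junction is not anchored, so the spiral could in principle meander. In Appendix C we linearize the motion of all three arms, imposing only that they meet at $120^\circ$. For every law (15), the only eigenvalues with $\operatorname{Re}\lambda\ge0$ are $\lambda=0$ and $\lambda=\pm i\Omega$. These correspond to rigid rotation and translation. The selected spiral therefore has no meandering instability in the sharp-interface limit.

## V. Discussion

At fixed $\zeta$ and $\beta zJ\to\infty$, Eqs. (16) and (25) give

$$
V_{\rm flat}\propto(\beta zJ)^{-1/2},\qquad \Omega\propto(\beta zJ)^{-3/2},\qquad b\propto\beta zJ .
$$

These laws supply the asymptotic form of the slower fronts, slower rotation, and longer pitch found numerically at strong coupling in Ref. [13]. That work also found that the front velocity falls below the linear eikonal prediction at large curvature, and that the point-core frequency is too high. The comparison result connects the two observations, because a velocity–curvature relation that lies below its tangent always selects a lower frequency. Part of the correction attributed there to the core size may thus come from nonlinear friction.

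Our expansion is not quantitative at moderate coupling. At $\beta zJ=5.5$ and $\zeta=0.5$, where $T\simeq0.36$ and $\eta\simeq0.20$, Eq. (16) gives $V_{\rm flat}\tau/\sigma\simeq0.154$, compared with the reported value $0.229$ [13]. The numerical front calculation is still needed in that range.

The results also concern the CMFEs rather than the lattice model. At strong coupling a wall is only about one lattice constant wide, so the gradient expansion leading to the CMFEs is uncontrolled, and the lattice model need not obey the square-root law. Finally, we have not proved the existence of a spiral solution of the full two-dimensional equations. That would require a rigorous matching of the junction to the arms.

## VI. Conclusion

We have developed an analytical theory of fronts and spirals in the strongly coupled continuum active Potts model. Saturation of the Glauber rates makes the eikonal equation nonlinear even for thin walls, while torque balance removes the need for an assumed core radius. At low temperature, the front velocity and the spiral shape, frequency, and pitch are explicit functions of the microscopic parameters. The linear eikonal theory is recovered when $\beta\sqrt{hzJ}\ll1$.

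## Appendix A: Derivation of the Nonlinear Eikonal Equation

### 1. Finite Temperature

Let $f(u)=u+\eta-T\operatorname{artanh}u$, and write $f=dG/du$ with

$$
G(u)=\tfrac12u^2+\eta u+TS(u),\qquad S(u)=\ln2-\int_0^u\operatorname{artanh}\tilde u\,d\tilde u .
$$

The function $S$ is even, decreases with $|u|$, and vanishes at $\pm1$. For small $\eta$ and $T$, the function $f$ has three zeros $u_-<u_0<u_+$. They satisfy $u_0=O(\eta)$, $u_0\le0$, $|u_-|\le u_+$, and $1-|u_\pm|=O(e^{-1/T})$.

On a monotone front, $p(u)=u'>0$ obeys

$$
p\frac{dp}{du}=\Big[\kappa+\frac{vT}{1-u^2}\Big]p-f(u),\qquad p(u_\pm)=0 . \tag{A1}
$$

Increasing $\kappa$ or $v$ raises the orbit leaving $(u_-,0)$ and lowers the orbit entering $(u_+,0)$. At $\kappa=v=0$ the first lies below the second, since $G(u_+)>G(u_-)$. The standard bistable shooting argument [17] then gives a connection along a single smooth decreasing curve $\kappa=\mathcal K(v)$.

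The difference $G(u_+)-G(u_-)$ vanishes at $\eta=0$ and has $\eta$-derivative $u_+-u_-$. Integrating Eq. (A1) therefore gives

$$
2\eta\,[1+O(e^{-1/T})]=\kappa I_1+vI_2,\qquad I_1=\int p\,du,\qquad I_2=\int p\,d\psi=T\int\frac{p\,du}{1-u^2}. \tag{A2}
$$

*Estimate of $I_1$.* The bracket in Eq. (A1) is nonnegative. Integrating from either end and using $G(u_-)\ge G(-1)$, we find

$$
g^2-2\eta(1+u)-2TS\le p^2\le g^2+2\eta(1-u),\qquad g=\sqrt{1-u^2}. \tag{A3}
$$

These bounds also hold outside $(u_-,u_+)$ if we set $p=0$ there. They imply

$$
g-\frac{4\eta+2TS}{g}\le p\le g+\frac{2\eta}{g}. \tag{A4}
$$

Thus $I_1=\pi/2+O(\eta+T)$, and Eq. (A2) gives $\kappa=O(\eta)$.

*Upper bound on $I_2$.* On $(u_-,u_0)$, where $f<0$, write

$$
p=v(\psi-\psi_-)+\kappa(u-u_-)+P,\qquad \psi_-=T\operatorname{artanh}u_-=u_-+\eta . \tag{A5}
$$

Equation (A1) gives $dP/du=|f|/p$ with $P(u_-)=0$, so $0\le P\le p$. Consequently $P\,dP/du\le|f|$, and $P^2\le2[G(u_-)-G(u)]\le g^2$. On $(u_0,u_+)$, Eq. (A3) gives $p\le g[1+O(\eta)]$. Since $|\psi_-|\le1$ and $\int du/g=\pi$,

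$$
I_2\le\tfrac12v+\pi T+O(\eta T). \tag{A6}
$$

*Lower bound on $I_2$.* Set $\delta=\eta+T^2$. On $(u_-,-1+\delta)$, the field $\psi$ runs from $-1+O(\epsilon)$ to $O(\epsilon)$, and $p\ge v(\psi-\psi_-)$. On $|u|<1-\delta$ we use Eq. (A4), together with $\int_{-1}^1S\,g^{-3}du<\infty$ and $\int_{|u|<1-\delta}g^{-3}du=O(\delta^{-1/2})$. Adding the two contributions gives

$$
I_2\ge\tfrac12v\,[1-O(\epsilon)]+\pi T\,[1-O(\sqrt\eta+T)]. \tag{A7}
$$

Equations (A2) and (A7) show that $v^2$ and $Tv$ are both $O(\eta)$. Therefore $vI_2=v^2/2+\pi Tv+O(\eta\epsilon)$. Substitution into Eq. (A2) proves Eq. (14).

### 2. Second Order at Zero Temperature

We now place $x=0$ on the midline $u=0$, whose curvature is $\kappa$, and use $\nabla^2=\partial_x^2-\kappa(1-\kappa x)^{-1}\partial_x$. The profile varies by $O(\eta)$ over a distance $O(1/\eta)$ along an arm, so tangential derivatives contribute only $O(\eta^3)$. The position of the leading edge relative to the midline varies by $O(v)$ in a time $1/\Omega$. Its velocity thus differs from $v$ by a relative amount $O(\Omega)=O(\eta^{3/2})$.

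Equation (10) now holds with the integrand $u'^2/(1-\kappa x)$. At leading order $u=\sin x$ on $|x|<\pi/2$, so the term linear in $x$ integrates to zero. Integrating Eq. (7) from the trailing edge gives, to first order,

$$
p^2=1-u^2+2\eta(1-u)-2\kappa\int_u^1\sqrt{1-\tilde u^2}\,d\tilde u .
$$

The even part of the correction to $1-u^2$ is the constant $2\eta-\pi\kappa/2$, and the odd part drops out of $\int p\,du$. Hence

$$
4\eta-(1-\eta)^2v^2=\pi\kappa\Big(1+2\eta-\frac{\pi\kappa}{2}\Big)+O(\eta^{5/2}), \tag{A8}
$$

where the remainder comes from the region $1+u=O(\eta)$. Using $\pi\kappa\simeq4\eta-v^2$ in the correction terms yields Eq. (12). As a check, Eq. (12) reproduces the exact results (8) and (11) through relative order $\eta$.

## Appendix B: Selection of the Spiral Frequency

### 1. Existence, Uniqueness, and Comparison

Shooting arguments of the following type are known for anchored spirals; see Ref. [10] and references therein. We write $V=V_{\rm flat}$.

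*Existence.* In Eq. (18), $X$ and $N$ increase as long as $\Omega X<V$ and $\kappa N<1$. Classify $\Omega$ by which inequality fails first. Both crossings are transversal, since $X'=1$ at the first and $(\kappa N)'=\kappa^2X>0$ at the second. The two classes are therefore open and disjoint.

Small $\Omega$ belongs to the second class, because $\Omega=0$ gives a circle on which $\kappa N$ reaches 1. Large $\Omega$ belongs to the first. Indeed, while $\kappa N<1/2$ we have $X'>1/2$, so $\Omega X$ reaches $V$ within $\ell<2V/\Omega$. On that interval $\kappa N\le2\mathcal K(0)^2V^2/\Omega^2$, which is below $1/2$ for large $\Omega$.

Some $\Omega$ thus lies in neither class. For this value, $X$ is increasing and bounded, $N\to\infty$, and $\kappa<1/N\to0$. The solution is a spiral.

*Comparison.* Consider spirals for two laws $\mathcal K_1\ge\mathcal K_2$, and suppose that $\Omega_1\le\Omega_2$, with the laws or the frequencies different. By Eq. (19), $\Delta=N_1-N_2$ satisfies

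$$
\frac{d\Delta}{dq}=\big[\mathcal K_1(\Omega_1X_1)-\mathcal K_1(\Omega_1X_2)\big]+\big[\mathcal K_1(\Omega_1X_2)-\mathcal K_2(\Omega_2X_2)\big].
$$

Since $X_1-X_2=-\Delta\,(N_1+N_2)/(X_1+X_2)$, the first bracket equals $c(q)\Delta$, with $c\ge0$ locally bounded. The second bracket is nonnegative and not identically zero. Hence $\Delta$ is nondecreasing and eventually positive. However, $\Delta=(X_2^2-X_1^2)/(N_1+N_2)\to0$, which is a contradiction. This proves uniqueness and strict monotonicity.

*Error transfer.* Let $\pi\mathcal K_0(v)=4\eta-2\pi Tv-v^2$. By Eq. (14), $\mathcal K$ lies between the laws $k_\pm\mathcal K_0(v/k_\pm)$, with $k_\pm=1\pm C\epsilon$ for a constant $C$. By scaling, their frequencies are $k_\pm^2$ times that of $\mathcal K_0$. This gives the error in Eq. (25).

### 2. First Correction to the Airy Solution

With $U=v/(2\sqrt\eta)$, Eq. (12) reads $R_{\rm c}\kappa=1-U^2+2\eta U^4$. Linearizing Eq. (20) in the added term gives

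$$
\frac{d}{dq}\big(Y^2\,\delta N\big)=2Y^2\Big(\eta U^4-U^2\frac{\delta\omega}{\omega}\Big).
$$

The boundary terms vanish on integration, so

$$
\frac{\delta\omega}{\omega}=\eta\,\frac{\int\mathrm{Ai}^2\,U^4\,dy}{\int\mathrm{Ai}^2\,U^2\,dy},\qquad 1-U^2=\frac{\mathrm{Ai}'^2-y\,\mathrm{Ai}^2}{\alpha\,\mathrm{Ai}^2}. \tag{B1}
$$

All integrals run from $-\alpha$ to $\infty$. With $A=\mathrm{Ai}(-\alpha)^2$, integration by parts gives

$$
\int\mathrm{Ai}^2=\alpha A,\qquad \int\mathrm{Ai}'^2=-\int y\,\mathrm{Ai}^2=\frac{\alpha^2A}{3},
$$

$$
\int\frac{\mathrm{Ai}'^4}{\mathrm{Ai}^2}=3\int y\,\mathrm{Ai}'^2,\qquad \int\big(y\,\mathrm{Ai}'^2+y^2\mathrm{Ai}^2\big)=\frac A2 .
$$

The last two identities follow by differentiating $\mathrm{Ai}'^3/\mathrm{Ai}$ and $y\,\mathrm{Ai}\,\mathrm{Ai}'$. The averages of $1-U^2$ and $(1-U^2)^2$ with weight $\mathrm{Ai}^2$ are then $2/3$ and $1/(2\alpha^3)$. Thus $\delta\omega/\omega=[3/(2\alpha^3)-1]\eta$. Together with Eq. (8), this gives Eq. (23).

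## Appendix C: Linear Stability with a Free Triple Junction

Let $\xi(\ell)e^{\lambda t}$ be the normal displacement of an arm in the corotating frame. We admit perturbations for which $\xi$ and $\xi'$ grow at most exponentially in $\ell$. The changes in curvature and normal velocity are $-(\xi''+\kappa^2\xi)$ and $\lambda\xi+\Omega N\xi'$. With $\gamma=-\mathcal K'(\Omega X)$, which is positive for $\ell>0$, the eigenvalue equation is

$$
\lambda\gamma E\,\xi=(E\xi')'+E\kappa^2\xi,\qquad E=\exp\Big(-\Omega\int_0^\ell\gamma N\,d\ell\Big). \tag{C1}
$$

Because $N$ grows as $\sqrt\ell$, the weight $E$ decays faster than any exponential. By Eq. (18), Eq. (C1) has the rotation mode $\xi=X$, with $\lambda=0$. It also has the translation mode $\xi_*=\exp(-i\int_0^\ell\kappa\,d\ell)$, with $\lambda=i\Omega$.

Define

$$
\langle\phi,\xi\rangle=\int\gamma E\,\bar\phi\,\xi\,d\ell,\qquad Q(\phi,\xi)=\int E\,(\bar\phi'\xi'-\kappa^2\bar\phi\,\xi)\,d\ell .
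$$

Since $X>0$ solves Eq. (C1) with $\lambda=0$, any $\phi$ with $\phi(0)=0$ satisfies

$$
Q(\phi,\phi)=\int EX^2\,|(\phi/X)'|^2\,d\ell\ge0 . \tag{C2}
$$

If the junction moves by $\mathbf d$, arm $k$ must have $\xi_k(0)=\mathbf d\cdot\mathbf n_k$. The angles remain $120^\circ$ if $\xi_k'(0)-\kappa_0\,\mathbf d\cdot\mathbf t_k$ is independent of $k$, where $\kappa_0=\kappa(0)>0$. We decompose into sectors $\xi_k=e^{2\pi ikn/3}\xi$, with $n=0,\pm1$.

For $n=0$, the relation $\sum_k\mathbf n_k=0$ forces $\xi(0)=0$. Then $\lambda\langle\xi,\xi\rangle=-Q(\xi,\xi)\le0$, with equality only for the rotation mode.

For $n=1$, we have $\mathbf d\cdot\mathbf t_k=-i\xi_k(0)$, and the angle condition becomes $\xi'(0)=-i\kappa_0\xi(0)$. A nonzero solution can therefore be normalized by $\xi(0)=1$. It satisfies

$$
\lambda\langle\phi,\xi\rangle=i\kappa_0\bar\phi(0)-Q(\phi,\xi). \tag{C3}
$$

Taking $\phi=\xi$ gives $\operatorname{Im}\lambda>0$ and $Q(\xi,\xi)=-\kappa_0\operatorname{Re}\lambda/\operatorname{Im}\lambda$. In particular, $Q(\xi_*,\xi_*)=0$. Applying Eq. (C3) to the pair $\xi,\xi_*$ in both orders gives

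$$
\langle\xi_*,\xi\rangle=\frac{2i\kappa_0}{\lambda+i\Omega},\qquad \operatorname{Re}Q(\xi_*,\xi)=-\frac{2\Omega\kappa_0\operatorname{Re}\lambda}{|\lambda+i\Omega|^2}.
$$

The difference $\phi=\xi-\xi_*$ vanishes at $\ell=0$, so Eq. (C2) yields

$$
0\le Q(\phi,\phi)=-\kappa_0\,\frac{\operatorname{Re}\lambda}{\operatorname{Im}\lambda}\,\frac{|\lambda-i\Omega|^2}{|\lambda+i\Omega|^2}. \tag{C4}
$$

Hence $\operatorname{Re}\lambda\le0$. If $\operatorname{Re}\lambda=0$, then $\phi$ is a multiple of $X$. Equation (C1) then gives $\lambda\xi=i\Omega\xi_*$, and letting $\ell\to0$ shows that $\lambda=i\Omega$. The sector $n=-1$ is the complex conjugate of this one.
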